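# Optimal Degree Bounds around Dot-depth One

Claude

*Autonomous unpublished manuscript*

**Abstract**

Languages of dot-depth 1/2 are unions of monomials $w_1\Gamma^*w_2\cdots\Gamma^*w_k$, and languages of dot-depth 1 are Boolean combinations of them. We determine, up to constant factors, how large the degree $|w_1\cdots w_k|$ has to be in terms of a recognizing semigroup $S$. For dot-depth 1, degree $3|S|$ suffices and degree $|S|-1$ can be necessary. For dot-depth 1/2 no linear bound exists: the answer is $\Theta(|S|^{5/4})$. The previous bounds, due to Kufleitner and Lauser, were quadratic and cubic, respectively. Both results also hold for the corresponding logical fragments without min- or max-predicate.

## 1 Introduction

Cohen and Brzozowski [2] classified the star-free languages by their dot-depth, and Thomas [13] showed that this parameter counts quantifier alternations in first-order logic over the signature $[<,+1,\min,\max]$. The two lowest levels have simple algebraic descriptions. Knast [5] found an identity for dot-depth 1 (see also Thérien [12]), and Pin and Weil [9] found an inequality for dot-depth 1/2. By work of Place and Zeitoun, membership is now decidable up to dot-depth three; see [10] for this result and its history.

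An algebraic description says that a language can be written in terms of monomials, but not how large the monomials have to be. Kufleitner and Lauser [6] gave combinatorial proofs with explicit bounds. For a recognizing semigroup $S$, they obtained degree $2|S|^3+|S|^2$ at dot-depth 1/2, improving an exponential bound from [9], and degree $4|S|^2$ at dot-depth 1 (see also [7]). They also characterized the fragments without min or max, where their bounds for Boolean combinations are $8|S|^2$ and $12|S|^2$. We are not aware of later improvements. For piecewise testable languages, where the successor predicate is absent, Klíma and Polák [4] showed that the depth of the minimal automaton is an upper bound.

In this paper we find the exact order of growth for all eight fragments of [6]. At dot-depth 1 we prove the bound $3|S|$, whether or not min and max are available, and this is optimal up to a factor of essentially 3. The proof keeps the exchange argument of Klíma [3] and of [6]. Its new ingredient is that a position at which the $\mathcal R$-class changes can be located using only $|S|$ letters.

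One might expect dot-depth 1/2 to behave in the same way, but it does not. We prove an upper bound $O(|S|^{5/4})$ and a matching lower bound over five letters. Hence $\Theta(|S|^{5/4})$ is also the number of variables that a prenex existential sentence needs in the worst case. Section 7 compares the old and the new bounds.

## 2 Preliminaries

**Words and Languages** Languages are subsets of $\Gamma^+$ for a finite alphabet $\Gamma$. A word $w=a_1\cdots a_N$ has positions $1,\dots,N$, and $w(i,j]=a_{i+1}\cdots a_j$ for $0\le i\le j\le N$. Intervals of integers are written $[i,j]$. A *monomial* is an expression $w_1\Gamma^*w_2\cdots\Gamma^*w_k$ with $w_i\in\Gamma^*$, and its *degree* is $|w_1\cdots w_k|$. It is *left-open* if it begins with $\Gamma^*$, *right-open* if it ends with $\Gamma^*$, and *open* if both hold.

**First-order Logic over Words** We consider the four signatures $\mathcal C$ with $\{<,+1\}\subseteq\mathcal C\subseteq\{<,+1,\min,\max\}$. We write $\Sigma_1[\mathcal C]$ for the prenex existential sentences over $\mathcal C$ and the letter predicates, and $\mathbb B\Sigma_1[\mathcal C]$ for their Boolean combinations. A *$\mathcal C$-monomial* is a monomial which is left-open if $\min\notin\mathcal C$ and right-open if $\max\notin\mathcal C$.

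A $\mathcal C$-monomial of degree $d$ is definable in $\Sigma_1[\mathcal C]$ with $d$ variables. Conversely, a $\Sigma_1$-sentence with $d$ variables defines a union of monomials of degree at most $2d+1$: in a model, keep the positions of a satisfying assignment and one letter of every non-empty gap. Compare [6, Lemmas 4 and 5].

**Finite Semigroups and Recognizable Languages** Throughout, $h:\Gamma^+\to S$ is a homomorphism to a finite semigroup. We let $M$ be $S$ with a new neutral element $1=h(\varepsilon)$. The idempotent power of $s$ is $s^\omega$. Green's preorders $s\le_{\mathcal R}t$, $s\le_{\mathcal L}t$ and $s\le_{\mathcal J}t$ mean $s\in tM$, $s\in Mt$ and $s\in MtM$. We use two standard facts [8] and their left-right duals. If $s\le_{\mathcal R}t$ and $s\mathrel{\mathcal J}t$, then $s\mathrel{\mathcal R}t$. If $S$ is aperiodic and $R$, $L$, $J$ are the $\mathcal R$-, $\mathcal L$- and $\mathcal J$-class of an element, then $|J|=|R|\,|L|$.

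An ordered semigroup recognizes the preimages of its order ideals, that is, of its downward closed sets. Its order extends to $M$ by making $1$ comparable only to itself. The syntactic homomorphism is $h_L:\Gamma^+\to\mathrm{Synt}(L)$, ordered by $h_L(x)\le h_L(y)$ if $pyq\in L$ implies $pxq\in L$ for all $p,q\in\Gamma^*$.

The class $\mathbf B_{1/2}$ consists of the finite ordered semigroups with $ese\le e$, and $\mathbf B_1$ consists of the finite semigroups with
$$(exfy)^\omega exf(tesf)^\omega=(exfy)^\omega esf(tesf)^\omega .$$
Here $e,f\in S$ are idempotent and $s,t,x,y\in S$ are arbitrary. Both definitions are left-right symmetric, and semigroups in $\mathbf B_1$ are aperiodic.

**Theorem 1** ([5, 9, 13] and [6, Theorems 10, 11, 22, 24])**.** *Let $L\subseteq\Gamma^+$.*

1. *$L$ is definable in $\Sigma_1[\mathcal C]$ if and only if it is a finite union of $\mathcal C$-monomials. It is a finite union of monomials if and only if $\mathrm{Synt}(L)\in\mathbf B_{1/2}$.*
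2. *If $L$ is definable in $\mathbb B\Sigma_1[\mathcal C]$, then $\mathrm{Synt}(L)\in\mathbf B_1$. If moreover $\mathcal C$ lacks $\max$ (resp. $\min$, resp. both), then $h_L(L)$ is a union of $\mathcal R$-classes (resp. $\mathcal L$-classes, resp. $\mathcal J$-classes).*

When a word $w$ of length $N$ is understood, we write $g_{i,j}=h(w(i,j])$. A position $j$ is an *$\mathcal R$-descent* if $g_{0,j}<_{\mathcal R}g_{0,j-1}$, and an *$\mathcal L$-descent* if $g_{j-1,N}<_{\mathcal L}g_{j,N}$. Position 1 is an $\mathcal R$-descent, and there are at most $|S|$ of them. For $i\le j<j'$ we have
$$g_{i,j'}<_{\mathcal J}g_{i,j}\quad\text{if }[j+1,j']\text{ contains an }\mathcal R\text{-descent.}\tag{1}$$
Otherwise the two elements would be $\mathcal R$-equivalent, and they would remain so after left multiplication by $g_{0,i}$.

## 3 Dot-depth 1/2

This section contains the upper bound for unions of monomials. All constants are independent of the alphabet.

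**Theorem 2.** *Every language recognized by $S\in\mathbf B_{1/2}$ is a finite union of monomials of degree $O(|S|^{5/4})$.*

For the rest of the section let $S\in\mathbf B_{1/2}$ and $n=|M|\ge2$. For a set $X$ of positions of $w$, let $P(w,X)$ be the monomial obtained by replacing every letter outside $X$ by $\Gamma^*$. We call $X$ a *certificate* for $w$ if $h(v)\le h(w)$ for all $v\in P(w,X)$.

A certificate can be built greedily from either end of the word. We show that the two greedy procedures cannot both be very wasteful, and then we alternate between them. We begin with the obstruction that forces a greedy procedure to keep letters.

Let $|w|=N$ and $\alpha_b=g_{0,b}$. A *right track* is a non-empty interval $I=[i,j]\subseteq[0,N]$ together with elements $p_b=p_i\,g_{i,b}$ for $b\in I$ such that
$$p_i\in\alpha_jM\qquad\text{and}\qquad p_j\not\le\alpha_j .$$
Its *width* $\theta(I)$ is the size of $Q(I)=\{q\in M\mid p_j\le_{\mathcal R}q\le_{\mathcal R}\alpha_i\}$. This set contains $\alpha_b$ and $p_b$ for all $b\in I$.

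**Lemma 3.** *Let $I=[i,j]$ be a right track.*

1. *For $b\in I$, no $s\in S$ satisfies both $\alpha_bs=\alpha_b$ and $p_bs=p_b$.*
2. *$|I|\le n$.*
3. *$|I|\le2\sqrt{n\,\theta(I)}$.*

*Proof.* "1": Write $p_b=\alpha_bz$. Such an $s$ would give $p_b=\alpha_bs^\omega zs^\omega\le\alpha_b$, and hence $p_j\le\alpha_j$.

"2": It suffices to show
$$g_{a,b}\ne g_{a',b}\qquad\text{for } i\le a<a'\le b\le j.\tag{2}$$
Equality would give $e\,g_{a',b}=g_{a',b}$ for $e=g_{a,a'}^\omega\in S$, so $g_{i,j}=set$ for some $s,t\in M$. Writing $p_i=\alpha_jz$, we would get $p_j=\alpha_is\,e(tzs)e\,t\le\alpha_iset=\alpha_j$.

"3": Let $Q=Q(I)$, and let $K(a,b)=Qg_{a,b}\cap Q$ for $i\le a\le b\le j$. If $q$ and $qst$ belong to $Q$, then so does $qs$. Therefore, for $a\le a'\le b\le b'$,
$$K(a,b)\subseteq K(a',b)\qquad\text{and}\qquad K(a,b')=K(a,b)\,g_{b,b'}\cap Q .$$
In particular, $|K(a,b)|$ does not increase when $[a,b]$ is enlarged. Note also that $\alpha_b,p_b\in K(a,b)$.

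For $1\le r\le\theta(I)$ let $T_r$ be the set of integers $0\le t<|I|/2$ with $|K(i+t,j-t)|=r$. For $t,t'\in T_r$, monotonicity gives $|K(i+t,j-t')|=r$. We claim that the elements $g_{i+t,j-t'}$, for all $r$ and all $t,t'\in T_r$, are pairwise distinct.

Suppose that two of them, $g_{a,b}$ and $g_{a',b'}$, are equal, where $b\le b'$. Then $K(a,b)=K(a',b')$, so they belong to the same $r$. The sets $K(a',b')$ and $K(a,b')$ are nested and have size $r$. Thus $K(a,b)=K(a,b')$, and right multiplication by $g_{b,b'}$ permutes this set. If $b<b'$, then $g_{b,b'}^\omega$ fixes $\alpha_b$ and $p_b$, contradicting "1". So $b=b'$, and $a=a'$ by (2).

The claim and the Cauchy–Schwarz inequality give $n\ge\sum_r|T_r|^2\ge(|I|/2)^2/\theta(I)$. □

**Lemma 4.** *Every word $w=a_1\cdots a_N$ has a certificate $X_R(w)$ with the following properties.*

1. *If $i\in X_R(w)$ and $i+n\le N$, then $[i,i+n]$ contains an $\mathcal R$-descent.*
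2. *For every $b\in[0,N]$, all but at most $4n$ elements of $X_R(w)\cap[b+1,N]$ can be partitioned into right tracks of total width at most $2(|\alpha_bM|-|\alpha_NM|)$, each immediately followed by an $\mathcal R$-descent.*

*Proof.* Let $F_N=\{p\in M\mid p\le\alpha_N\}$, and consider $i=N,\dots,1$ in turn. If $\alpha_{i-1}M\subseteq F_i$, discard $i$ and put $F_{i-1}=\{p\mid pM\subseteq F_i\}$; this is a right ideal. Otherwise put $i$ into $X_R(w)$ and let $F_{i-1}=\{p\mid p\,h(a_i)\in F_i\}$. Each $F_i$ is an order ideal containing $\alpha_i$. Since $1\in F_0$, the set $X_R(w)$ is a certificate.

For $i\in X_R(w)$ let $e(i)$ be the least $e$ with $\alpha_eM\subseteq F_i$, or $N+1$ if there is none. Then $e(i)\ge i$, and $e(i)$ is an $\mathcal R$-descent unless it equals $N+1$. If $j$ is the first discarded position after $i$, then $\alpha_{j-1}M\subseteq F_{j-1}$. Since $F_i=\{p\mid p\,g_{i,j-1}\in F_{j-1}\}$, we get $\alpha_{j-1}M\subseteq F_i$ and $e(i)<j$. So all positions of $w$ in $[i,e(i)]$ belong to $X_R(w)$.

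Let $i_1=\min X_R(w)$, let $e_t=e(i_t)$, and let $i_{t+1}$ be the first element of $X_R(w)$ after $e_t$. Suppose this stops at $t=k$. Then $X_R(w)$ consists of the intervals $I_t=[i_t,e_t-1]$ and of those $e_t$ which are at most $N$.

If $I_t\ne\emptyset$, choose $p_{i_t}\in\alpha_{e_t-1}M\setminus F_{i_t}$. Then $p_c=p_{i_t}g_{i_t,c}$ lies outside $F_c$ as long as $[i_t,c]\subseteq X_R(w)$. In particular $p_c\not\le\alpha_c$, so $I_t$ is a right track. Property "1" now follows from $|I_t|\le n$.

Let $t\le k-2$ and $I_t\neq\emptyset$. We show that $p_{e_t}\notin\alpha_{e_{t+1}}M$. If $e_t+1$ was discarded, then $F_{e_t}$ is a right ideal containing $\alpha_{e_t}$, so it contains $\alpha_{e_{t+1}}M$ but not $p_{e_t}$. Otherwise $i_{t+1}=e_t+1$, and $F_{i_{t+1}}$ contains $\alpha_{e_{t+1}}M$ but not the right multiple $p_{e_t+1}$ of $p_{e_t}$. In both cases the assertion follows, and therefore
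$$Q(I_t)\subseteq\alpha_{i_t}M\setminus\alpha_{e_{t+1}}M .$$
As $i_{t+2}>e_{t+1}$, no element lies in more than two of these sets. For $i_t>b$ they are contained in $\alpha_bM\setminus\alpha_NM$. We obtain "2" by omitting the positions $e_t$, the intervals $I_{k-1}$ and $I_k$, and the interval containing $b$. □

By left-right symmetry there is also a certificate $X_L(w)$, which decomposes into *left tracks*. A left track $I'=[i,j]$ has elements $\pi_a=g_{a,j}\pi_j$ with $\pi_j\in Mg_{i,N}$ and $\pi_i\not\le g_{i,N}$. Its index $a$ stands for the position $a+1$.

We measure progress by
$$\Phi(w)=|h(w)M|+|Mh(w)|+|Mh(w)M|\le3n .$$
None of the three terms decreases when $w$ is replaced by a factor. The exponent $5/4$ comes from the next lemma.

**Lemma 5.** *Let $w=w_1w_0w_2$. If $w_1$ contains at least $\mu$ positions of $X_L(w)$ and $w_2$ contains at least $\mu$ positions of $X_R(w)$, then*
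$$\mu\le8n+5n^{1/4}\big(\Phi(w_0)-\Phi(w)\big).$$

*Proof.* Write $\Delta=\Phi(w_0)-\Phi(w)=\Delta_R+\Delta_L+\Delta_J$ according to the three terms of $\Phi$. Since $|h(w_1w_0)M|\le|h(w_0)M|$, Lemma 4 provides right tracks in $w_2$ of total width at most $2\Delta_R$. Dually, there are left tracks in $w_1$ of total width at most $2\Delta_L$.

By Lemma 3, a track of width $\theta>\sqrt n$ has at most $2n^{1/4}\theta$ elements. We drop these tracks. Call the indices in the remaining left tracks *rows* and those in the remaining right tracks *columns*. Their numbers $D$ and $D'$ are both at least $\mu-4n-4n^{1/4}\Delta$. So it suffices to show that $D,D'\ge4n$ implies $DD'\le\sqrt n\,\Delta^2$.

Number the rows by $x=1,\dots,D$ and the columns by $y=1,\dots,D'$, in both cases moving away from $w_0$. If row $x$ is the index $a$ and column $y$ is the index $b$, then the *cell* $(x,y)$ has the *value* $g_{a,b}$ and the *label* $(\pi_a,g_{a,b},p_b)$. The label determines the two numbers
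$$H(x,y)=\big|\{(s\pi_a,\,sg_{a,b})\mid s\in M\}\big|,\qquad H'(x,y)=\big|\{(g_{a,b}s,\,p_bs)\mid s\in M\}\big| ,$$
which lie in $[1,n]$.

Increasing $y$ multiplies $g_{a,b}$ on the right, so $H$ is non-increasing in $y$. If the columns $y$ and $y+1$ are in the same track, then the set defining $H'(x,y+1)$ is contained in the set defining $H'(x,y)$. It misses $(g_{a,b},p_b)$, since otherwise an element of $S$ would fix both $\alpha_b$ and $p_b$, contrary to Lemma 3. Hence $H'$ is strictly decreasing in $y$ within a right track. Dually, $H'$ is non-increasing in $x$, and $H$ is strictly decreasing in $x$ within a left track.

Call $(x,y)$ *good* if, for all $y_0<y$ and all $x_0<x$,
$$H(x,y_0)-H(x,y)<y-y_0\qquad\text{and}\qquad H'(x_0,y)-H'(x,y)<x-x_0 .$$
Along a row, $y+H(x,y)$ grows by at most 1 per step and by at least $D'-n$ in total. So it exceeds all its earlier values in at least $D'-n$ columns, and the first condition fails at most $n$ times per row. Likewise the second fails at most $n$ times per column. Thus at least $DD'/2$ cells are good.

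A *box* consists of the cells belonging to one left track and one right track. We claim that distinct good cells of a box have distinct labels. For cells which are comparable in the componentwise order, one of $H$ and $H'$ differs by the monotonicity properties above. Now suppose that $(x,y')$ and $(x',y)$ have the same label, where $x<x'$ and $y<y'$. Then
$$x'-x\le H(x,y)-H(x',y)=H(x,y)-H(x,y')<y'-y,$$
$$y'-y\le H'(x,y)-H'(x,y')=H'(x,y)-H'(x',y)<x'-x,$$
which is absurd. Consequently, a given value occurs in at most $\theta(I')\theta(I)$ good cells of the box $I'\times I$.

Every right track is followed by an $\mathcal R$-descent. By (1), this has two consequences. First, all values lie in $Mh(w_0)M\setminus Mh(w)M$, so there are at most $\Delta_J$ values. Second, two boxes share no value if one of them is farther out than the other in both coordinates.

Fix a value and consider the boxes containing it. By the second consequence, each of them is the innermost such box on its left track or the outermost such box on its right track. All widths are at most $\sqrt n$, so the value occurs in at most $\sqrt n\,(2\Delta_L+2\Delta_R)$ good cells. Altogether,
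$$DD'\le4\sqrt n\,\Delta_J(\Delta_L+\Delta_R)\le\sqrt n\,\Delta^2. \qquad\square$$

To *trim* a suffix $w''$ of $w=w'w''$ means to record the positions of $X_R(w)$ inside $w''$ and to continue with the word $w'$. The *cost* is the number of recorded positions. Prefixes are trimmed in the same way, using $X_L(w)$. The recorded positions together with any certificate for $w'$ form a certificate for $w$: if $v'$ and $v''$ belong to the monomials of the two parts, then $h(v'v'')\le h(w'v'')\le h(w)$. By induction, the same holds for a sequence of trimmings.

Trimming one end changes the costs at the other end. The following lemma deals with this.

**Lemma 6.** *Let $w=w_Lw_R$ with $|w|\le n^7$, and let $w_L$ and $w_R$ be divided into non-empty factors called units. Assume the following for every word $w'$ obtained by removing units from the left end of $w_L$ and the right end of $w_R$: each remaining unit of $w_L$ contains at most $n$ positions of $X_L(w')$, and each remaining unit of $w_R$ contains at most $n$ positions of $X_R(w')$.*

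*Then, by trimming units of $w_L$ from the left and units of $w_R$ from the right, one can reach a factor $w'$ of $w_L$ or of $w_R$ at total cost $O\big(n^{1/4}(\Phi(w')-\Phi(w))+n^{6/5}\big)$.*

*Proof.* Let $K=2^{35}$, let $m$ be minimal with $K^m\ge n^7$, and let $\mu_i=2^{i+4}n$. Then $\mu_m\le32n^{6/5}$. The two *sides* of the current word are what remains of $w_L$ and of $w_R$. An outer part of a side is *$i$-heavy* if it consists of at most $K^{m-i}$ units and trimming it would cost at least $\mu_i$. By assumption, no part is $m$-heavy.

We work in rounds. If the right side is not 0-heavy at the beginning of a round, we trim it and stop. Otherwise we enter step 0. Step $i$ starts with an $i$-heavy part; by symmetry, let it be a suffix $w_2$.

- On the other side, trim the shortest sequence of units $w_1$ whose cost is at least $\mu_i$. This costs at most $2\mu_i$. If there is no such sequence, trim that whole side and stop.
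- Divide $w_2$ into at most $K$ parts of at most $K^{m-i-1}$ units, and trim these parts one after another. If the next part is $(i+1)$-heavy, enter step $i+1$ with it instead. If all of $w_2$ gets trimmed, the round is complete.

Step $i$ costs at most $2(K+1)\mu_i$, so a round ending in step $i$ costs at most $4(K+1)\mu_i$. Suppose the round is complete, and let $w_1w_0w_2$ be the word at the start of its last step. By Lemma 5 and $\mu_i\ge16n$,
$$\mu_i\le10n^{1/4}\big(\Phi(w_0)-\Phi(w_1w_0w_2)\big).$$
So the complete rounds together cost $O\big(n^{1/4}(\Phi(w')-\Phi(w))\big)$. Each of them shortens the word. Hence we eventually stop, in a round of cost $O(\mu_m)$. □

**Proposition 7.** *Every $u\in\Gamma^+$ belongs to a monomial $P$ of degree $O(n^{5/4})$ such that $h(v)\le h(u)$ for all $v\in P$.*

*Proof.* First let $|u|\le n^7$. Take single letters as units and apply Lemma 6 repeatedly, always dividing the current word in the middle. After $O(\log n)$ applications at most one letter is left, and we keep it. The differences of $\Phi$ add up to at most $3n$. We obtain a certificate of size $O(n^{5/4}+n^{6/5}\log n)=O(n^{5/4})$.

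Now let $u$ be arbitrary. We first shorten it. Cut $u$ into *chunks* of length $(n+1)n^2$ and a shorter remainder. A chunk has $n^2+1$ factorizations into a prefix and a suffix at multiples of $n+1$, and two of them have the same pair of images. So we can write the chunk as $xsy$ with $|s|>n$, $h(xs)=h(x)$ and $h(sy)=h(y)$. Its *color* is the pair formed by $h(s)^\omega$ and the image of the prefix of $u$ up to the end of $x$.

Let $xsy$ be the first chunk and let $x's'y'$ be the last chunk of the same color. If they are the same chunk, call it an *atom*. Otherwise delete the factor $y\cdots x'$ between $s$ and $s'$, and call $xss'y'$ an atom with *seam* $ss'$. Continue in the same way behind this atom. The remainder is a last atom.

There are at most $n^2$ colors, so the resulting word $\tilde u$ has length at most $2(n+1)n^2(n^2+1)\le n^7$. The second component of the colors ensures $h(\tilde u)=h(u)$. The first component gives $h(x)h(s')^\omega=h(x)$ and $h(s)^\omega h(y')=h(y')$. Therefore
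$$h(xss')\mathrel{\mathcal R}h(x)\qquad\text{and}\qquad h(ss'y')\mathrel{\mathcal L}h(y').\tag{3}$$

Take the seams and the letters outside seams as units. As long as the current factor of $\tilde u$ meets $t\ge2$ atoms, divide it between two atoms, with at most $\lceil t/2\rceil$ on each side, and apply Lemma 6. To check its hypothesis, consider a seam on the right side. While it is present, so is the factor $x$ in front of it. By (3), the seam contains no $\mathcal R$-descent of the current word. By Lemma 4, only its last $n$ positions can belong to $X_R$. In particular, the first position of $s'$ is not recorded when the seam is trimmed from the right. The left side is symmetric, with the last position of $s$.

After $O(\log n)$ applications, at total cost $O(n^{5/4})$, what remains lies within one atom $z$. The recorded positions together with all positions of $z$ form a certificate $X$ for $\tilde u$. In $P(\tilde u,X)$ we now replace the factor $z$.

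- If $z$ has no seam, we use the monomial for $z$ from the first paragraph.
- If $z=xss'y'$, we use $P_1\Gamma^*P_2$, where $P_1$ and $P_2$ are the monomials for $xs$ and $s'y'$ from the first paragraph. With $e=h(s)^\omega=h(s')^\omega$, every $r\in M$ satisfies $h(xs)\,r\,h(s'y')=h(xs)\,ere\,h(s'y')\le h(z)$.

The resulting monomial $P$ has degree $O(n^{5/4})$, and all its words have image at most $h(\tilde u)=h(u)$. It has a factor $\Gamma^*$ at every place where a factor of $u$ was deleted. Hence $u\in P$. □

*Proof (Theorem 2).* Let $L$ be the preimage of an order ideal. For $u\in L$, the monomial from Proposition 7 contains $u$ and is contained in $L$. Only finitely many languages are monomials of a given degree. □

## 4 Existential First-order Logic without min or max

We show that Theorem 2 is optimal. The witnesses need neither min nor max, so they apply to all four signatures.

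**Theorem 8.** *For every $m\ge1$ there is a language $L_m$ over five letters such that:*

1. *$L_m$ is definable in $\Sigma_1[<,+1]$.*
2. *$|\mathrm{Synt}(L_m)|=O(m^4)$.*
3. *$L_m$ is not a union of monomials of degree less than $m^5$.*

Let $A=\{a,b\}$ and $A_c=\{a,b,c\}$, and let $\Gamma$ consist of $A_c$ and two brackets $\langle$ and $\rangle$. Let $D$ be the set of words in $A^*$ without the factor $a^{m+1}$. Let $E$ be the set of words in $A^*cA^*$ with fewer than $m^2$ letters $b$. With $k=2m^2+1$ and $|w|_c$ the number of letters $c$ in $w$, we put
$$B=A_c^*\,c\,D\,\langle\,E\,\rangle\,D\,c\,A_c^*,\qquad L_m=\{w\mid |w|_c>k\}\cup\{w\notin B\mid |w|_c=k\}.$$
Each of the next three lemmas proves one assertion of Theorem 8.

**Lemma 9.** *The language $L_m$ is a finite union of open monomials.*

*Proof.* We first show $\mathrm{Synt}(L_m)\in\mathbf B_{1/2}$. Let $x,y\in\Gamma^+$ and $r>k$, and suppose that $px^rq\in L_m$ but $w=px^ryx^rq\notin L_m$. Then both words have exactly $k$ letters $c$, neither $x$ nor $y$ contains $c$, and $w\in B$. Each bracket occurs once in $w$, so $x\in A^+$. There is a $c$ between the brackets, so $y$ contains at most one of them.

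If $y$ contains a bracket, then one copy of $x^r$ is a factor of a word in $D$ and the other is a factor of a word in $E$. The former forces $x$ to contain $b$, and the latter forbids it. Hence $x^ryx^r\in A^+$. Replacing this factor by $x^r$ creates no factor $a^{m+1}$ in the two parts from $D$ and adds no $b$ to the part from $E$. So $px^rq\in B$, a contradiction.

By Theorem 1, $L_m$ is a finite union of monomials. If $p$ and $q$ contain no $c$, then $pwq\in B$ implies $w\in B$. Therefore $L_m=\Gamma^*L_m\Gamma^*$, and every monomial $P$ of the union can be replaced by $\Gamma^*P\Gamma^*$. □

**Lemma 10.** *We have $|\mathrm{Synt}(L_m)|=O(m^4)$.*

*Proof.* The image of $w$ in $\mathrm{Synt}(L_m)$ is determined by $h_B(w)$ and by $|w|_c$ counted up to $k+1$. All words which are not factors of words in $B$ have the same image under $h_B$. Every other word $w$ has one of the forms
$$w_2,\qquad w_1\langle w_2,\qquad w_2\rangle w_3,\qquad w_1\langle w_2\rangle w_3\qquad(w_i\in A_c^*).$$
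The set of contexts which complete $w$ to a word of $B$ is determined by the following data:

- the form of $w$ and, for each $w_i$, the number $|w_i|_c$ counted up to 2 and whether its longest prefix and its longest suffix in $A^*$ belong to $D$;
- the lengths $\lambda$ and $\rho$ of the longest prefix and the longest suffix of $w$ in $a^*$, counted up to $m+1$;
- the number $\tau$ of letters $b$ in $w_2$, counted up to $m^2$.

The first item has a bounded number of values. So the words with at most one $c$ contribute $O(m^4)$ elements.

Now let $|w|_c\ge2$. If $w$ has no bracket, it cannot lie within the part from $E$. If it has both, then $w_2\in E$. In either case $\tau$ is irrelevant. If $w=w_1\langle w_2$, then $w_1$ contains a $c$ and $w_2$ lies within the part from $E$, so $\lambda$ and $\rho$ are irrelevant. The form $w_2\rangle w_3$ is symmetric. Thus these words have $O(m^2)$ images under $h_B$, and they contribute $O(km^2)=O(m^4)$ elements. □

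**Lemma 11.** *Let $y=(a^mb)^{m^2}a^m$ and $u=(cy)^{2m^2}c\in L_m$. Every monomial $P$ with $u\in P\subseteq L_m$ has degree at least $m^5$.*

*Proof.* Fix a factorization witnessing $u\in P$. Call a position *free* if it is matched by some $\Gamma^*$, and *fixed* otherwise. Group the copies of $y$ into $m^2$ consecutive pairs. We show that each pair has at least $m^3$ fixed positions. This is clear if one of its two copies has no free position.

Otherwise, insert $\langle$ directly after the last free position of the first copy, and $\rangle$ directly before the first free position of the second. The new word is in $P$ and has $k$ letters $c$, so it is not in $B$. All factors of $y$ belong to $D$. Hence the brackets must enclose at least $m^2$ letters $b$. Each of these has an enclosed block $a^m$ on the side facing the enclosed $c$, and all these blocks are fixed. □

**Corollary 12.** *Let $\mathcal C$ be any of the four signatures. Every language $L$ definable in $\Sigma_1[\mathcal C]$ is a union of $\mathcal C$-monomials of degree $O(|\mathrm{Synt}(L)|^{5/4})$, and it is defined by a sentence of $\Sigma_1[\mathcal C]$ with $O(|\mathrm{Synt}(L)|^{5/4})$ variables. Both bounds are optimal up to a constant factor.*

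*Proof.* By Theorem 1 we have $L=\Gamma^*L$ if $\min\notin\mathcal C$, and $L=L\Gamma^*$ if $\max\notin\mathcal C$. So the monomials from Theorem 2 can be turned into $\mathcal C$-monomials of the same degree. The disjuncts of the resulting sentence can share their variables. By Theorem 8, the language $L_m$ requires degree $m^5$ and hence at least $(m^5-1)/2$ variables. □

## 5 Dot-depth One

With Boolean operations the degree becomes linear, even though the class of languages is larger.

**Theorem 13.** *Every language recognized by $S\in\mathbf B_1$ is a Boolean combination of monomials of degree at most $3|S|$. For every size $|S|\ge2$, there is such a language which requires degree at least $|S|-1$.*

For the rest of the section let $S\in\mathbf B_1$. The first lemma restates the exchange rule of [6, Lemma 17].

**Lemma 14.** *Let $\alpha\mathrel{\mathcal R}\alpha'$ and $\beta\mathrel{\mathcal L}\beta'$, and let $e,f\in S$ be idempotents with $\alpha e=\alpha$, $e\beta=\beta$, $\alpha'f=\alpha'$ and $f\beta'=\beta'$. Then $\alpha\beta=\alpha'\beta'$. In particular, if $\alpha\mathrel{\mathcal R}\alpha'$, $\alpha z=\alpha$ and $\alpha'z=\alpha'$ for some $z\in S$, then $\alpha=\alpha'$.*

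*Proof.* There are $x,y,s,t\in S$ with $\alpha'=\alpha x$, $\alpha=\alpha'y$, $\beta=s\beta'$ and $\beta'=t\beta$. Then $\alpha=\alpha\,exfy$ and $\beta'=tesf\,\beta'$, so
$$\alpha'\beta'=\alpha(exfy)^\omega exf(tesf)^\omega\beta'=\alpha(exfy)^\omega esf(tesf)^\omega\beta'=\alpha\beta .$$
For the last assertion take $e=f=\beta=\beta'=z^\omega$. □

Let $R$ be an $\mathcal R$-class. A word $x$ is *readable from* $\gamma\in R$ if $\gamma h(x)\in R$, and *readable in* $R$ if this holds for some $\gamma\in R$. Factors of readable words are readable. For $\mathcal L$-classes we use the dual notions. The next lemma is the classical pair argument for local automata, cf. [1].

**Lemma 15.** *Let $|x|\ge\ell>\binom{|R|}2$, and let every factor of $x$ of length $\ell$ be readable in $R$. If the prefix of $x$ of length $\ell$ is readable from $\gamma$, then $x$ is readable from $\gamma$.*

*Proof.* Let $z$ have length $\ell-1$ and be readable from both $\delta$ and $\delta'$. We claim $\delta h(z)=\delta'h(z)$. Otherwise the $\ell$ prefixes $z'$ of $z$ give two-element subsets $\{\delta h(z'),\delta'h(z')\}$ of $R$, and two of these coincide. Then some element of $S$ permutes such a subset, and its square fixes both members. This contradicts Lemma 14.

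Consequently, if $z$ is readable from $\delta$ and $za$ is readable in $R$ for a letter $a$, then $za$ is readable from $\delta$. The lemma follows by induction along $x$. □

Let $X$ be a set of positions of $u$. An *embedding* of $X$ into $v$ is a strictly increasing, letter-preserving map $f$ from $X$ to the positions of $v$ such that $f(i+1)=f(i)+1$ whenever $i,i+1\in X$. Restrictions and compositions of embeddings are embeddings. If $u$ and $v$ belong to the same open monomials of degree at most $d$, then every set of at most $d$ positions of either word embeds into the other.

We say that $X$ *pins* the position $j=\max X$ if every embedding $f$ of $X$ into $u$ itself satisfies $f(j)\ge j$. The following lemma is the source of the linear bound.

**Lemma 16.** *Every $\mathcal R$-descent of a word $u$ is pinned by a set of at most $|S|$ positions.*

*Proof.* Let $c(j)$ be the least size of a set pinning $j$, and let $c(0)=0$. If the first occurrence of a non-empty word $z$ starting after position $i$ ends at $j$, then
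$$c(j)\le c(i)+|z|,\tag{4}$$
because this occurrence together with a set pinning $i$ pins $j$.

Let $d$ be an $\mathcal R$-descent and $K=c(d)$. For $0\le t\le K$ let $j_t$ be the largest $j\le d$ with $c(j)\le t$. By (4) for single letters, $0=j_0<j_1<\dots<j_K=d$. Put $u_{s,t}=u(j_s,j_t]$ and $\gamma_{s,t}=h(u_{s,t})$. Again by (4), for $s<t$,
$$\text{every factor of }u_{s,K}\text{ of length }t-s\text{ is a factor of }u_{s,t}.\tag{5}$$
This is an analogue for factors of Simon's factorization into words with decreasing alphabets [11]. Moreover, (1) gives
$$\gamma_{s,K}<_{\mathcal J}\gamma_{s,t}\qquad\text{for }s\le t<K.\tag{6}$$

We prove by induction on $t-s$ that, for $s\le t<K$, at least $t-s$ elements $x\in S$ satisfy $x\ge_{\mathcal J}\gamma_{s,t}$. Let $s<t$, let $R$, $L$, $J$ be the classes of $\gamma_{s,t}$, and put
$$\ell=\binom{\min(|R|,|L|)}2+1\le|R|\,|L|=|J| .$$
If $t-s\le\ell$, the elements of $J$ suffice. Otherwise we show that $\gamma_{s,t-\ell}$ or $\gamma_{s+\ell,t}$ lies strictly above $J$. The induction hypothesis then gives $t-s-\ell$ elements outside $J$, and $J$ supplies $\ell$ more.

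Suppose that $|R|\le|L|$ and $\gamma_{s,t-\ell}\in J$. Then $\gamma_{s,t-\ell}\in R$, and $u_{t-\ell,t}$ is readable from this element. By (5) and Lemma 15, so is $u_{t-\ell,K}$. Thus $\gamma_{s,K}\in R$, contradicting (6).

Suppose that $|L|<|R|$ and $\gamma_{s+\ell,t}\in J$. Then $\gamma_{s+\ell,t}\in L$, and $u_{s,s+\ell}$ is readable in $L$. By (5) and the dual of Lemma 15, so is $u_{s,K}$. Thus $\gamma_{s,K}\delta\in L$ for some $\delta\in L$. This gives $\gamma_{s,t}\le_{\mathcal J}\gamma_{s,K}$, again contradicting (6).

Hence at least $K-1$ elements of $S$ are $\ge_{\mathcal J}\gamma_{0,K-1}$. By (6), $\gamma_{0,K}$ is not among them. So $K\le|S|$. □

Now let $u$ and $v$ belong to the same open monomials of degree at most $3|S|$. For each $\mathcal R$-descent $d$ of $u$, fix a set $X_d$ as in Lemma 16. Dually, for each $\mathcal L$-descent $d'$ of $v$, fix a set $Y_{d'}$ of at most $|S|$ positions with minimum $d'$ such that no embedding of $Y_{d'}$ into $v$ moves $d'$ to the right.

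Let $I$ be an interval of at most $|S|+1$ positions of $u$ which contains an $\mathcal R$-descent, and fix one such descent $d$. We let $\varphi(I)$ be the leftmost image of $I$ under an embedding of $I\cup X_d$ into $v$. Dually, let $I'$ be an interval of at most $|S|+1$ positions of $v$ with a fixed $\mathcal L$-descent $d'\in I'$. We let $\psi(I')$ be the rightmost image of $I'$ under an embedding of $I'\cup Y_{d'}$ into $u$.

**Lemma 17.** *Let $I=[a,b]$ be as above, let $d'$ be an $\mathcal L$-descent of $v$, and let some embedding of $Y_{d'}$ into $u$ map $d'$ to $q\ge a$. Then $\varphi(I)$ starts at or before $d'-(q-a)$, or it ends before $d'$.*

*Proof.* The union of $I$, $X_d$ and the image of $Y_{d'}$ has at most $3|S|$ positions, since $d\in I\cap X_d$. Let $f$ embed it into $v$. Then $f(q)\le d'$ by the choice of $Y_{d'}$. If $q\le b$, then $f(a)=f(q)-(q-a)$. Otherwise $f(b)<f(q)$. Finally, $\varphi(I)$ does not lie to the right of $f(I)$. □

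**Proposition 18.** *Let $u,v\in\Gamma^+$ belong to the same open monomials of degree at most $3|S|$. Then there is $z\in S$ with $h(u)\mathrel{\mathcal R}z\mathrel{\mathcal L}h(v)$ such that:*

1. *$z=h(v)$ if $u$ and $v$ have the same prefixes of length at most $|S|$;*
2. *$z=h(u)$ if $u$ and $v$ have the same suffixes of length at most $|S|$.*

*Proof.* As in [3, 6], we pass from $v$ to $u$ through words made of a prefix of $u$ and a suffix of $v$. The difference is that each descent is transferred to the other word separately.

*Anchors and links.* Call a word *long* if its image lies in $MeM$ for some idempotent $e\in S$. Every word of length at least $|S|$ is long: either two of its non-empty prefixes have the same image, or one has an idempotent image. An *anchor* is a long word without a long proper factor. Suppose that one of the two words, say $u$, contains no anchor. Then $|u|<|S|$. The word $v$ contains $u$ and has no factor of length $|u|+1$, so $u=v$. We may therefore assume that both words contain anchors.

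Occurrences of anchors are never nested, so they are ordered in the same way by their first and by their last positions. We number them from left to right. *Link $i$* of a word is the interval from the beginning of its anchor $i$ to the end of its anchor $i+1$. A link without its two end positions contains no anchor, so a link has at most $|S|+1$ positions. The word on a link contains exactly two occurrences of anchors, one at each end. Hence every other occurrence of this word is again a link.

A link of $u$ is *red* if it contains an $\mathcal R$-descent, and a link of $v$ is *blue* if it contains an $\mathcal L$-descent. The maps $\varphi$ and $\psi$ send red and blue links to links of the other word. We identify links with their numbers and claim that, for red $r$ and blue $s$,
$$r-\psi(s)\ \text{ and }\ \varphi(r)-s\ \text{ have the same sign in }\{-,0,+\}.\tag{7}$$
Let $r\le\psi(s)$, and let the fixed descent $d'$ of link $s$ have distance $o$ from the beginning of that link. Apply Lemma 17 to link $r$ and the embedding defining $\psi(s)$. We have $q-a\ge o$, strictly if $r<\psi(s)$. Both alternatives of the lemma give $\varphi(r)\le s$, strictly if $r<\psi(s)$. The dual of Lemma 17 gives the two converse implications. This proves (7).

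*Exchanging.* For every anchor $w$ fix a factorization $h(w)=x_we_wy_w$ with $e_w\in S$ idempotent. If $u=u'wu''$ displays anchor $i$ of $u$, let $\alpha_i=h(u')x_we_w$. If $v=v'wv''$ displays anchor $j$ of $v$, let $\beta_j=e_wy_wh(v'')$. We call $(i,j)$ a *match* if the two anchors are the same word $w$. Its *value* is $\alpha_i\beta_j=h(u'wv'')$. The match has *passed* the red links $r<i$ and the blue links $s<j$.

The element $\alpha_i$ lies between $h(u')$ and $h(u'w)$ in the $\mathcal R$-order. So $\alpha_i\mathrel{\mathcal R}\alpha_{i+1}$ unless link $i$ is red. Dually, $\beta_j\mathrel{\mathcal L}\beta_{j+1}$ unless link $j$ is blue. By Lemma 14, matches which have passed the same colored links have the same value.

Call a match *consistent* if

- $r<\psi(s)$ whenever it has passed the red link $r$ but not the blue link $s$, and
- $s<\varphi(r)$ whenever it has passed the blue link $s$ but not the red link $r$.

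Consider a consistent match which has not passed all colored links. Let $r$ and $s$ be the first red and the first blue link not yet passed, as far as they exist.

Suppose that $r$ exists and that either $s$ does not exist or $\varphi(r)\le s$. By consistency, the match $(r,\varphi(r))$ has passed the same colored links as the given one. The match $(r+1,\varphi(r)+1)$ has the same value as $(r,\varphi(r))$, since both values are images of the same word. It is consistent by (7): blue links $s'>\varphi(r)$ satisfy $\psi(s')>r$, and blue links $s'\le\varphi(r)$ satisfy $\psi(s')\le r$.

In the remaining case $s$ exists, and either $r$ does not exist or $\psi(s)<r$. The same argument then applies to the matches $(\psi(s),s)$ and $(\psi(s)+1,s+1)$.

In both cases we find a consistent match of the same value which has passed more colored links. Therefore a match which has passed no colored link and a match which has passed all of them have the same value.

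*The two ends.* Let $\pi$ be the prefix of $u$ ending with its first anchor. Then $|\pi|\le|S|$. We use $I=[1,|\pi|]$ with the $\mathcal R$-descent 1, so that $\varphi(I)$ is the first occurrence of $\pi$ in $v$. Write $v=v'\pi v''$ accordingly. By Lemma 17, no $\mathcal L$-descent of $v$ lies in $v'$. Hence $h(\pi v'')\mathrel{\mathcal L}h(v)$.

Let anchor $j$ of $v$ be the one at the end of this occurrence. All earlier anchors begin in $v'$. For a blue link $s$, apply Lemma 17 to $I$ and the embedding defining $\psi(s)$. It shows that the occurrence of $\pi$ starts no later than link $s$, or ends before link $s$ ends. In both cases $j\le s$. So $(1,j)$ is a match which has passed no colored link, and its value is $h(\pi v'')$.

Dually, let $\sigma$ be the suffix of $v$ beginning with its last anchor, and let $u=u'\sigma u''$ display the last occurrence of $\sigma$. Then $h(u'\sigma)\mathrel{\mathcal R}h(u)$, and $h(u'\sigma)$ is the value of a match which has passed all colored links. Thus we can take $z=h(\pi v'')=h(u'\sigma)$. Under the hypothesis of "1" we have $v'=\varepsilon$, and under that of "2" we have $u''=\varepsilon$. □

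*Proof (Theorem 13).* Words which belong to the same monomials of degree at most $3|S|$ satisfy both additional hypotheses of Proposition 18. So they have the same image, and every language recognized by $h$ is a Boolean combination of these monomials.

For the lower bound let $\Gamma=\{a\}$ and $L=a^ka^*$ with $k\ge2$. Then $|\mathrm{Synt}(L)|=k$. The words $a^{k-1}\notin L$ and $a^k\in L$ belong to the same monomials of degree at most $k-2$. □

## 6 Dot-depth One without min or max

Proposition 18 needs only open monomials, apart from one test of the prefix and one of the suffix. So the bound does not grow when min or max is removed.

**Theorem 19.** *Let $\mathcal C$ be any of the four signatures and let $L\subseteq\Gamma^+$ be regular. The following assertions are equivalent:*

1. *$L$ is definable in $\mathbb B\Sigma_1[\mathcal C]$.*
2. *$L$ is a Boolean combination of $\mathcal C$-monomials of degree at most $3|\mathrm{Synt}(L)|$.*
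3. *$L$ is defined by a Boolean combination of $\Sigma_1[\mathcal C]$-sentences with at most $3|\mathrm{Synt}(L)|$ variables each.*

*Proof.* The implications "2 ⇒ 3 ⇒ 1" are immediate from Section 2.

"1 ⇒ 2": By Theorem 1 we have $S=\mathrm{Synt}(L)\in\mathbf B_1$. Let $u$ and $v$ belong to the same $\mathcal C$-monomials of degree at most $3|S|$. By Proposition 18, $h_L(u)$ and $h_L(v)$ are $\mathcal J$-equivalent. They are $\mathcal R$-equivalent if $\min\in\mathcal C$, they are $\mathcal L$-equivalent if $\max\in\mathcal C$, and they are equal if $\mathcal C$ contains both predicates. In each case Theorem 1 shows that $u\in L$ if and only if $v\in L$. □

The languages $a^ka^*$ are definable in $\Sigma_1[<,+1]$. Hence linear growth is necessary in "2" and "3" for every signature.

## 7 Summary

We determined the order of growth of the degree for all eight fragments of [6]. Table 1 lists the results, where $S$ is the syntactic semigroup. The same orders of growth hold for the number of variables per existential sentence.

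| Logics | Upper bound in [6] | Upper bound here | Lower bound here | |
|---|---|---|---|---|
| $\Sigma_1[\mathcal C]$, all four signatures | $2\lvert S\rvert^3+\lvert S\rvert^2$ | $O(\lvert S\rvert^{5/4})$ | $\Omega(\lvert S\rvert^{5/4})$ | Cor. 12 |
| $\mathbb B\Sigma_1[<,+1,\min,\max]$ | $4\lvert S\rvert^2$ | $3\lvert S\rvert$ | $\lvert S\rvert-1$ | Thm. 13 |
| $\mathbb B\Sigma_1[<,+1,\min]$, $\mathbb B\Sigma_1[<,+1,\max]$ | $8\lvert S\rvert^2$ | $3\lvert S\rvert$ | $\lvert S\rvert-1$ | Thm. 19 |
| $\mathbb B\Sigma_1[<,+1]$ | $12\lvert S\rvert^2$ | $3\lvert S\rvert$ | $\lvert S\rvert-1$ | Thm. 19 |

Table 1: Worst-case degree of monomials around dot-depth one.

We have not determined the leading constants. At dot-depth 1 the constant lies between 1 and 3, and the constant produced by our proof of Theorem 2 is very large. We also leave open the optimal degree at dot-depth 1/2 when intersections are allowed in addition to unions. By our results it lies between $|S|-1$ and $O(|S|^{5/4})$.
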